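\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cK}{\mathcal K}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}

\title{Generic Matrices and Reduction Modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be the ring generated over $\ZZ$ by any number of generic $n\times n$ matrices. Procesi asked whether $R/pR$ is the ring of generic matrices over $\FF_p$. We prove that it is, for every prime $p$ larger than a bound depending only on $n$. Thus, outside finitely many characteristics, all polynomial identities of $n\times n$ matrices over an infinite field come from identities over $\ZZ$. We deduce this from a statement about an arbitrary associative algebra $A$, free of finite rank over a domain of characteristic zero: the algebra generated by countably many generic elements of $A$ is generically free, and its formation generically commutes with base change.
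\end{abstract}

\maketitle

\section{Introduction}

In his 1973 book on polynomial identities, Procesi asked whether the ring of generic matrices in characteristic $p$ is the reduction modulo $p$ of the one over the integers \cite{Pr73}. The answer is now known to be negative for certain primes. Our first theorem says that for each size of matrix, there are only finitely many such primes:

\begin{Thm}\label{procesi}
For every $n$ there is a number $p_0(n)$ with the following property. Let $R_{\ZZ}$ and $R_{\FF_p}$ be the rings generated by $m$ generic $n\times n$ matrices over $\ZZ$ and over $\FF_p$, where $1\le m\le\infty$. If $p>p_0(n)$, then the kernel of the natural surjection $R_{\ZZ}\to R_{\FF_p}$ is $pR_{\ZZ}$.
\end{Thm}

Equivalently, if $k$ is an infinite field of characteristic $p>p_0(n)$, then every polynomial identity of $\Mat_n(k)$ is a $k$-linear combination of identities of $\Mat_n(\ZZ)$. Neither the degree nor the number of variables is restricted, and the identity need not be multilinear.

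The proof is an induction which passes through algebras other than matrix algebras, so we need a more general setting. Algebras are associative, but need not have a unit. Let $A$ be an algebra over a commutative ring $\Lambda$, free as a module with basis $e_1,\dots,e_d$. Put $P_\Lambda=\Lambda[\xi_{ij}\mid i\ge1,\ 1\le j\le d]$. The \emph{generic elements} of $A$ are
$$\xi_i=\sum_{j=1}^d e_j\otimes\xi_{ij}\ \in\ A\otimes_\Lambda P_\Lambda\qquad(i\ge1),$$
and $R(A)$ denotes the $\Lambda$-algebra they generate. (Adjoining a unit would affect none of our statements.) When $\Lambda$ is an infinite domain, $R(A)$ is the free algebra on $x_1,x_2,\dots$ modulo the ideal $\Id(A)$ of identities of $A$.

\begin{Thm}\label{main}
Let $\Lambda$ be a domain of characteristic zero, and let $A$ be a $\Lambda$-algebra which is free of finite rank. Then there is a non-zero $c\in\Lambda$ such that $R(A)\otimes_\Lambda\Lambda_c$ is free over $\Lambda_c$, and such that the natural map
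$$R(A)\otimes_\Lambda L\longrightarrow R(A\otimes_\Lambda L)$$
is an isomorphism for every commutative $\Lambda_c$-algebra $L$.
\end{Thm}

Theorem \ref{procesi} is the case $A=\Mat_n(\ZZ)$ and $L=\FF_p$. Finite values of $m$ are included because the map respects the degree in each generator.

\begin{Rmk}
Finite rank is needed in Theorem \ref{main}. The ideal $(t_1,t_2,\dots)$ of $\ZZ[t_1,t_2,\dots]/(t_1^2,t_2^2,\dots)$ has no non-zero identity in one variable, but its reduction modulo any $p$ satisfies $x^p=0$.

So is associativity. Take the ring with $\ZZ$-basis $a,b,v_0,\dots,v_3$ in which
$$bv_0=v_1,\qquad av_1=v_1+v_2,\qquad av_2=v_2,\qquad bv_2=v_3,$$
all other products of basis elements being zero. Writing $L_x$ for left multiplication, the value of $[L_{x_1},L_{x_2}]\,L_{x_3}^{p-2}\,[L_{x_4},L_{x_5}]\,x_6$ on generic elements is $p\,v_3\otimes Q$, where $Q$ is a non-zero polynomial with coefficients $\pm1$. However, $v_3\otimes Q$ is not the value of any integral polynomial, because each product of $p$ copies of $a$, two copies of $b$ and one $v_0$ is either $0$ or $pv_3$. So base change fails at every prime.
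\end{Rmk}

The theorem has a numerical form. The algebra $R(A)$ is graded by the multidegree $\alpha=(\alpha_1,\alpha_2,\dots)$ in the generic elements. For $A$ over a field, define its \emph{Hilbert function} by $h_A(\alpha)=\dim R(A)_\alpha$. The values $h_A(1,\dots,1,0,\dots)$ are the codimensions of $A$.

\begin{Cor}\label{numerical}
\begin{enumerate}
\item If $k$ has characteristic $p>p_0(n)$, then $\Mat_n(k)$ and $\Mat_n(\CC)$ have the same Hilbert function. In particular, their codimensions agree in all degrees.
\item For each $d$ there is a number $N(d)$ such that only finitely many Hilbert functions occur among all $d$-dimensional algebras over all fields of characteristic zero or greater than $N(d)$. Each of them occurs over $\CC$.
\end{enumerate}
\end{Cor}

The first counterexample to Procesi's question, with $n=p=2$, is due to Schelter \cite{Sch}; see also \cite{ADKT}. Kemer showed that every prime is exceptional for some $n$ \cite{Ke03}, so the bound in Theorem \ref{procesi} has to depend on $n$. In the positive direction, the identities of $2\times2$ matrices in odd characteristic were found by Koshlukov \cite{Ko}, and Kemer and Averyanov treated two generic $3\times3$ matrices for $p>3$ \cite{KA}. The closest earlier statement I know is the version of Theorem \ref{procesi} in which $m$ is finite and the bound may depend on $m$. I understand that version to be due to Belov, in connection with his work on finitely generated PI rings \cite{Be}, and I do not claim it as new. I have not found a bound independent of $m$ in the literature for any $n\ge3$.

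Our induction is modeled on Kemer's proof of his representability theorem \cite{Ke91}, as explained in \cite{AKK}. We reprove the parts we need, since we must know that each step survives reduction modulo $p$. Independence of the number of variables comes from Proposition \ref{uniform}, which applies generic freeness to highest weight vectors.

\section{Reduction to a Count of Dimensions}

We will work over $\CC$ and then specialize. Suppose we are given finitely many objects over $\CC$, each described by finitely many constants: finite-dimensional algebras with chosen bases, linear maps, polynomials. We say that a statement about them holds \emph{for general $k$} if there is a finitely generated subring $\Lambda\subset\CC$, containing these constants, such that the statement is true after specializing along every homomorphism from $\Lambda$ to an algebraically closed field $k$. The specialization of $A$ is written $A_k$.

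We may always enlarge $\Lambda$ by finitely many elements, for instance by the inverse of a non-zero element. So finitely many statements which hold for general $k$ hold simultaneously for general $k$, and the choice of bases is irrelevant. All the results of the introduction come down to the following one:

\begin{Thm}\label{main2}
Let $A$ be a finite-dimensional algebra over $\CC$. Then $h_{A_k}=h_A$ for general $k$.
\end{Thm}

Note that $h_A(\alpha)$ is the rank of the evaluation map from the degree $\alpha$ part of the free algebra to the degree $\alpha$ part of $A\otimes P$. Ranks cannot go up under specialization, so $h_{A_k}\le h_A$ always. What must be shown is that a single $\Lambda$ gives the reverse inequality for all $\alpha$.

To deduce Theorem \ref{main}, we may replace $\Lambda$ by the subring generated by the structure constants of $A$, and embed this ring in $\CC$. Theorem \ref{main2} gives a finitely generated ring $\Lambda'\supset\Lambda$. By \cite[5.23]{AM}, there is a non-zero $c\in\Lambda$ such that every homomorphism from $\Lambda_c$ to an algebraically closed field extends to $\Lambda'_c$. Hence, in each multidegree, the evaluation map is a map of finite free $\Lambda_c$-modules having the same rank at every prime. As $\Lambda_c$ is reduced, its cokernel is projective. Its image is therefore a direct summand, and commutes with all base change. In particular $R(A)\otimes\Lambda_c$ is projective. If it is finitely generated, it becomes free on inverting one more element. If not, it is already free, by Bass's theorem on projective modules over a Noetherian domain which are not finitely generated \cite{Ba}.

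Part (1) of Corollary \ref{numerical} is now clear. For (2), consider the affine scheme of finite type over $\ZZ$ parametrizing associative multiplication tables of rank $d$. An integral closed subscheme either lies over a single prime $p$, or has a coordinate ring of characteristic zero. In the second case we have just seen that the Hilbert function is constant on a dense open subset, and such a subset has complex points. Noetherian induction finishes the argument.

\medskip

In proving Theorem \ref{main2} we will repeatedly replace $A$ by another algebra with the same identities. We do not know in advance that two such algebras have the same identities modulo $p$, so we keep track of one inclusion. For finite-dimensional complex algebras, write
$$A'\preceq A\quad\text{if}\quad \Id(A_k)\subset\Id(A'_k)\ \text{ for general }k.$$
This relation is transitive, and it implies $\Id(A)\subset\Id(A')$. It holds if $A'$ is a subalgebra of $A$, a quotient of $A$, or the tensor product of $A$ with a finite-dimensional commutative algebra, since each of these constructions specializes. If finitely many algebras are $\preceq A$, so is their product.

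\begin{Lem}\label{replace}
Suppose that $A'\preceq A$ and $\Id(A')=\Id(A)$. If Theorem \ref{main2} holds for $A'$, then it holds for $A$.
\end{Lem}

\begin{proof}
For general $k$ we have $h_A=h_{A'}=h_{A'_k}\le h_{A_k}\le h_A$.
\end{proof}

\section{Generic Freeness in Infinitely Many Variables}

We use generic freeness in the form given by Hochster and Roberts, in which the submodule is only a module over a subring:

\begin{Lem}\label{HR}\cite[Lemma 8.1]{HR}
Let $\Lambda$ be a Noetherian domain, let $C$ be a finitely generated commutative $\Lambda$-algebra, and let $S$ be a finitely generated commutative $C$-algebra. If $E$ is a finitely generated $S$-module and $M\subset E$ is a finitely generated $C$-submodule, then $E/M$ becomes free over $\Lambda$ after inverting one non-zero element of $\Lambda$.
\end{Lem}

After this localization, $M\otimes_\Lambda k\to E\otimes_\Lambda k$ is injective for every $k$. The goal of this section is a substitute for the lemma when $S$ is a polynomial ring in all the variables $\xi_{ij}$.

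\subsection{Stable subspaces}
Fix $d$. Write $P=P_\CC$, and let $P_k(m)$ be the polynomial ring in the first $m$ rows of the matrix $\xi=(\xi_{ij})$. Let $W$ be a finite-dimensional vector space over an algebraically closed field $k$. We view $\phi\in W\otimes P_k$ as a $W$-valued polynomial function of $\xi$. A \emph{translate} of $\phi$ is a function $\phi(\gamma\xi)$, where $\gamma$ is a matrix over $k$ with finitely many non-zero entries. A subspace $M\subset W\otimes P_k$ is \emph{stable} if it contains all translates of its elements. In that case $M$ is graded by the degrees $\alpha$ in the rows of $\xi$. Moreover
$$M(m):=M\cap(W\otimes P_k(m))$$
is a representation of $\GL_m$, and it is the image of $M$ under setting the later rows equal to zero.

We call $\phi\in W\otimes P_k(d)$ a \emph{highest weight vector of weight $\lambda$} if
\begin{equation}\label{hw}
\phi(b\xi)=b_{11}^{\lambda_1}\cdots b_{dd}^{\lambda_d}\,\phi(\xi)
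\end{equation}
for all lower triangular $d\times d$ matrices $b$. Suppose $k=\CC$ and $m\ge d$. By Cauchy's formula, the irreducible summands of $W\otimes P(m)$ correspond to partitions $\lambda$ with at most $d$ parts. Their highest weight vectors have multidegree $\lambda$, so they involve only the first $d$ rows. Hence for stable $M\subset W\otimes P$,
\begin{equation}\label{character}
\dim M_\alpha=\sum_\lambda\mu_\lambda K_{\lambda\alpha},
\end{equation}
where $\mu_\lambda$ is the dimension of the space of highest weight vectors of weight $\lambda$ in $M(d)$, and $K_{\lambda\alpha}$ is the number of semistandard tableaux of shape $\lambda$ and content $\alpha$.

\subsection{Schur modules}
Let $G$ be an $m\times d$ matrix of indeterminates, with $m\ge d$, and let $\lambda$ be a partition with at most $d$ parts. Let $S_\lambda\subset k[G]$ be the span of the products having, for each column of $\lambda$, one factor which is an $r\times r$ minor on the first $r$ columns of $G$, where $r$ is the length of that column of $\lambda$. This is the Schur module for $\GL_m$. We need three facts:
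\begin{itemize}
\item[(S1)] $S_\lambda\cdot S_{\lambda'}=S_{\lambda+\lambda'}$, as is clear from the definition.
\item[(S2)] In every characteristic, the part of $S_\lambda$ of degree $\alpha$ in the rows of $G$ has dimension $K_{\lambda\alpha}$ \cite[\S8.1]{Fu}.
\item[(S3)] If $|\lambda|!$ is invertible in $k$, then $S_\lambda$ is irreducible; see \cite[\S2]{DM}.
\end{itemize}
The idea of combining (S1) and (S3) to reach large $\lambda$ in a fixed characteristic is used by Derksen and Makam in their work on Weyl's polarization theorem \cite{DM}. The filtration in the proof below is an explicit form of the one studied by Popov and Grosshans; see \cite{Gr}.

\begin{Prop}\label{uniform}
Let $Z$ be a finite-dimensional commutative $\CC$-algebra with unit, and let $W$ be a finite-dimensional $Z$-module. Let $C\subset Z\otimes P$ be a stable subalgebra containing $1$, and let $M\subset W\otimes P$ be a stable $C$-submodule. Assume that $C(d)$ is a finitely generated algebra and that $M(d)$ is a finitely generated $C(d)$-module.

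Then there are finitely many elements $\phi_i\in C$ and $\psi_j\in M$ such that the following holds for general $k$. If a stable subspace $N\subset W_k\otimes P_k$ contains the specializations of the $\psi_j$, and is closed under multiplication by all translates of the specializations of the $\phi_i$, then
$$\dim_k N_\alpha\ \ge\ \dim_\CC M_\alpha\qquad\text{for all }\alpha.$$
\end{Prop}

\begin{proof}
Let $U\subset\GL_d(\CC)$ be the lower unitriangular group. By the theorem of Had\v ziev and Grosshans, the $U$-invariants of a finitely generated commutative algebra with rational $\GL_d$-action are finitely generated \cite[Thm 9.4]{Gr}. Apply this to $C(d)\oplus M(d)$, with $M(d)$ an ideal of square zero. We get finitely many highest weight vectors $\phi_i$ generating the algebra $C(d)^U$, and finitely many highest weight vectors $\psi_j$ generating the module $M(d)^U$ over it. By a \emph{monomial} we mean a product of one $\psi_j$ with any number of the $\phi_i$.

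Choose $\Lambda$ so that $Z$, $W$, the $\phi_i$ and the $\psi_j$ are defined over it, and so that the factorials of the degrees of the $\phi_i$ and $\psi_j$ are units. Let $M^+\subset W_\Lambda\otimes P_\Lambda(d)$ be the $\Lambda$-span of the monomials. It is a finitely generated module over $\Lambda[\phi_1,\phi_2,\dots]$. By Lemma \ref{HR}, with $S=Z_\Lambda\otimes P_\Lambda(d)$, we may localize $\Lambda$ so that $M^+\otimes k$ injects into $W_k\otimes P_k(d)$ for every $k$. The graded piece $M^+_\lambda$ is a finitely generated $\Lambda$-module of rank $\mu_\lambda$. Therefore, for every $k$ and every $\lambda$, \emph{there are $\mu_\lambda$ monomials of weight $\lambda$ which stay linearly independent over $k$.}

We do not change $\Lambda$ again. Fix $\Lambda\to k$, a subspace $N$ as in the statement, and $m\ge d$. We keep the same names for the specialized elements; they still satisfy (\ref{hw}). Let $G$ be as above, let $Y$ be a $d\times d$ matrix of new indeterminates, and let $T$ be diagonal with indeterminate entries $T_1,\dots,T_d$. We study functions of the first $m$ rows of $\xi$ by substituting $\xi=GTY$. Order the monomials $T^\lambda$ lexicographically, with $T_1>\dots>T_d$.

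\smallskip\noindent
{\bf Claim:} For every monomial $\theta$ of weight $\lambda$ and every $\sigma\in S_\lambda$, there is an $\eta\in N(m)$ with
\begin{equation}\label{leading}
\eta(GTY)=T^\lambda\,\sigma(G)\,\theta(Y)+\text{terms lower in }T.
\end{equation}

To see this, first let $\phi$ be any highest weight vector of weight $\lambda$, and let $H$ be a generic $d\times d$ matrix. Over the field $k(H)$, factor $H=bu$ with $b$ lower triangular and $u$ upper unitriangular. Then
$$b_{11}^{\lambda_1}\cdots b_{dd}^{\lambda_d}=\Delta_\lambda(H):=\prod_{r=1}^d\Delta_r(H)^{\lambda_r-\lambda_{r+1}},$$
where $\Delta_r$ is the $r$-th leading principal minor and $\lambda_{d+1}=0$. Since $HTY=(bT)(T^{-1}uT)Y$, equation (\ref{hw}) gives
$$\phi(HTY)=T^\lambda\Delta_\lambda(H)\,\phi(T^{-1}uTY).$$
The entries of $T^{-1}uT$ above the diagonal are $u_{il}T_l/T_i$ with $i<l$, and $T_l/T_i$ is smaller than $1$ in our order. So $\phi(HTY)$ equals $T^\lambda\Delta_\lambda(H)\phi(Y)$ plus lower terms. This is a statement about polynomials in $H$, so we may put $H=\gamma G$ for any $d\times m$ matrix $\gamma$ over $k$. Thus the translate $\phi(\gamma\xi)$ becomes
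$$T^\lambda\,\Delta_\lambda(\gamma G)\,\phi(Y)+\text{terms lower in }T.$$

By the Cauchy--Binet formula, the polynomials $\Delta_\lambda(\gamma G)$ lie in $S_\lambda$, and they span a non-zero $\GL_m$-submodule. If $\phi$ is one of the $\phi_i$ or $\psi_j$, then by (S3) they span all of $S_\lambda$. So for each of these generators $\phi$, every expression $T^\lambda\sigma(G)\phi(Y)$ with $\sigma\in S_\lambda$ is obtained, up to lower terms, from a linear combination of translates of $\phi$. Now multiply such combinations, one for each factor of $\theta$. The product lies in $N(m)$, and the lexicographic order is compatible with multiplication. By (S1), sums of these products realize every $\sigma$ in (\ref{leading}). This proves the claim.

\smallskip
Finally, let $\alpha$ be supported on the first $m$ rows. Let $F_\lambda\subset N_\alpha$ consist of those $\eta$ for which $\eta(GTY)$ involves no monomial in $T$ larger than $T^\lambda$. Taking the coefficient of $T^\lambda$ is a linear map $F_\lambda\to W_k\otimes k[G,Y]$ which kills $F_{\lambda'}$ for all $\lambda'<\lambda$. Our substitution takes degrees in the rows of $\xi$ to degrees in the rows of $G$. So if $\sigma$ in (\ref{leading}) has degree $\alpha$, we may replace $\eta$ by its component in $N_\alpha$. By (S2) and the independence of the monomials, the coefficient map has rank at least $\mu_\lambda K_{\lambda\alpha}$. Summing over $\lambda$ and comparing with (\ref{character}) gives $\dim N_\alpha\ge\dim M_\alpha$. As $m$ was arbitrary, we are done.
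\end{proof}

\section{Alternating Polynomials}

In this section $A$ is a non-zero finite-dimensional complex algebra, with radical $J$. The results are Kemer's \cite{Ke91,AKK}, except that we also need the relation $\preceq$ in Proposition \ref{decompose}. The trace identity in Lemma \ref{alternating} goes back to Razmyslov.

Let $t(A)=\dim A/J$, and let $s(A)$ be the least $s\ge0$ with $J^{s+1}=0$. The \emph{parameter} of $A$ is the pair $\pi(A)=(t(A),s(A))$. Parameters are ordered lexicographically. For $a\in A$, let $\tau_A(a)$ be the trace of left multiplication by $a$ on $A/J$.

Given integers $t,s\ge0$ and $\nu\ge1$, take a multilinear word of positive degree, and choose among its variables $\nu$ \emph{small sets} of size $t$ and $s$ \emph{big sets} of size $t+1$, all disjoint. Form the signed sum over all permutations of the variables within each of these sets. Let $\cK(t,s,\nu)$ be the collection of all polynomials obtained this way. They have integer coefficients, and they span all multilinear polynomials over $\CC$ which alternate in such a system of sets. The collection is closed under multiplication by a new variable on either side. We call $A$ \emph{fundamental} if $\cK(t(A),s(A),\nu)\not\subset\Id(A)$ for every $\nu$.

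\begin{Lem}\label{alternating}
Let $\cK=\cK(t,s,\nu)$.
\begin{enumerate}
\item If $\pi(A)<(t,s)$ and $\nu>s(A)$, then $\cK\subset\Id(A)$.
\item If $A$ is fundamental and $\cK\subset\Id(A)$, then $\pi(A)<(t,s)$.
\item If $\pi(A)=(t,s)$, and $f\in\cK$ has $\{z_1,\dots,z_t\}$ as a small set, then for all $a\in A$ and all values of the variables in $A$,
$$\sum_{i=1}^t f(z_1,\dots,az_i,\dots,z_t,\dots)=\tau_A(a)\,f(z_1,\dots,z_t,\dots).$$
\end{enumerate}
\end{Lem}

\begin{proof}
Extend a basis of $J$ to a basis of $A$. In a non-zero evaluation on basis elements, every alternating set of size greater than $t(A)$ receives an element of $J$. In (1) there are more than $s(A)$ such sets: the small ones if $t(A)<t$, and the big ones otherwise. So every evaluation vanishes.

For (2), suppose $\pi(A)\ge(t,s)$, and take a non-identity of $A$ in $\cK(t(A),s(A),\nu+s)$. If $t(A)>t$, shrink its small sets. If $t(A)=t$, ignore its superfluous sets. Either way we see that it lies in the span of $\cK$, a contradiction.

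In (3) the big sets use up $s$ elements of $J$, so $f$ vanishes whenever some $z_i$ lies in $J$. As a function of $z_1,\dots,z_t$ it therefore factors through $\bigwedge^t(A/J)$. On this line, the derivation induced by an endomorphism of $A/J$ is multiplication by its trace.
\end{proof}

\begin{Prop}\label{decompose}
There is a finite product $A'$ of fundamental algebras such that $A'\preceq A$ and $\Id(A')=\Id(A)$.
\end{Prop}

\begin{proof}
We use induction on $\pi(A)=(t,s)$, regarding the zero algebra as the empty product. By Wedderburn's theorem, $A=S\oplus J$ for a subalgebra $S=S_1\times\dots\times S_q$ which is a product of matrix algebras. For $1\le i\le q$, let $A_i$ be the subalgebra $J\oplus\bigoplus_{l\ne i}S_l$. Put $A_0=0$ if $s=0$, and otherwise put
$$A_0=(S\otimes1)\oplus(J\otimes(\varepsilon))\ \subset\ A\otimes\CC[\varepsilon]/(\varepsilon^s).$$
Each of $A_0,\dots,A_q$ is $\preceq A$, and is zero or has smaller parameter. If their product has the same identities as $A$, induction applies.

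Otherwise, since we are in characteristic zero, there is a multilinear $f$ which is an identity of every $A_i$ but not of $A$. We will show that $A$ itself is then fundamental. The vanishing of $f$ on $A_0$ and on the other $A_i$ tells us:
\begin{itemize}
\item[(a)] $f$ vanishes if fewer than $s$ of its arguments are taken from $J$ and the rest from $S$.
\item[(b)] In a non-zero evaluation of $f$ on elements of $J\cup S_1\cup\dots\cup S_q$, every $S_i$ supplies an argument.
\end{itemize}

Fix matrix units in each $S_i$. Let $1_i$ be the unit of $S_i$, and let $1_0=1-\sum_i1_i$, after adjoining a unit to $A$. Then $J$ is the sum of the spaces $eJe'$, where each of $e,e'$ is a diagonal matrix unit or $1_0$. Fix a non-zero evaluation of $f$ in which each argument is a matrix unit or lies in one of these spaces. By (a), and because $J^{s+1}=0$, exactly $s$ arguments lie in $J$. Call them $r_1,\dots,r_s$, and call the corresponding variables $y_1,\dots,y_s$. If $q=0$, then small sets are empty, the $\{y_j\}$ serve as big sets, and we are done. So let $q\ge1$. Say that $r_j$ is a \emph{loop} if it lies in $1_iA1_i$ for some $i\ge1$.

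Let $e=e_{cc}$ be a diagonal matrix unit of $S_i$. Consider the word in new variables
$$\prod_{a,b}u_{ab}\,z_{ab}\,v_{ab},\qquad\text{with values}\quad u_{ab}=e_{ca},\quad z_{ab}=e_{ab},\quad v_{ab}=e_{bc},$$
where $e_{ab}$ runs through the matrix units of $S_i$. Its value is $e$. The value becomes zero if some $z_{ab}$ is instead given any other matrix unit of $S$, or an $r_j$ which is not a loop. Given $\nu$, let $w_e$ be the product of $s+\nu$ copies of this word in disjoint variables. We now attach one word $w_e$ to $f$ for each $i$.

Suppose first that all the arguments of $f$ lie in a single $1_iA1_i$ with $i\ge1$. Then $q=1$ by (b). Choose a diagonal matrix unit $e$ whose product with the value of $f$ is non-zero, and put $f'=w_ef$.

Suppose next that this is not so. The product of the arguments in some order is non-zero. For each $i\ge1$, this product has a factor in $1_iA1_i$, by (b), and a factor outside $1_iA1_i$. Hence it has two adjacent such factors. The one outside must lie in $1_iA1_l$ or $1_lA1_i$ with $l\ne i$. It is therefore some $r_j$ which is not a loop, and it satisfies $er_j=r_j$ or $r_je=r_j$ for a diagonal matrix unit $e$ of $S_i$. Replace $y_j$ by $w_ey_j$ or $y_jw_e$ accordingly. Doing this for each $i$ produces $f'$. (The same $y_j$ may receive a word on each side.)

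In both cases $f'$ is multilinear and has a non-zero value, and inside $f$, words have been attached only to variables $y_j$ for which $r_j$ is not a loop. For $1\le l\le s+\nu$, let $X_l$ be the set of $z$-variables in the $l$-th copies, taken over all $i$. It has $t$ elements, whose values are the $t$ matrix units of $S$. Let $g$ be the alternating sum of $f'$ over the sets
$$X_1\cup\{y_1\},\ \dots,\ X_s\cup\{y_s\},\quad X_{s+1},\ \dots,\ X_{s+\nu}.$$

Each term in the value of $g$ is a value of $f'$, with the arguments permuted within these sets. Suppose that some $r_j$ has moved to a $z$-variable. If $r_j$ is not a loop, the word containing it vanishes. If $r_j$ is a loop, then $y_j$ has no word attached and now holds a matrix unit. At most $s-1$ arguments of $f$ are then outside $S$, and these lie in $J$, so the term vanishes by (a). If no $r_j$ has moved, a non-trivial permutation gives some $z$-variable the wrong matrix unit, and the term vanishes again. So only the identity permutation contributes, and $g$ is not an identity of $A$. Since $g$ lies in the span of $\cK(t,s,\nu)$, the algebra $A$ is fundamental.
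\end{proof}

\section{Absorbing Traces and the Proof of the Main Theorem}

Let $A=A_1\times\dots\times A_r$ be a non-empty product of fundamental algebras. Put $d=\dim A$, and choose a basis compatible with the product. Let $(t,s)$ be the largest of the parameters $\pi(A_l)$, fix $\nu$ larger than all the $s(A_l)$, and put $\cK=\cK(t,s,\nu)$. Define
$$I\subset R(A)\qquad\text{and}\qquad I_k\subset R(A_k)$$
to be the linear spans of the values of the polynomials in $\cK$ on $R(A)$ and on $R(A_k)$. These are stable subspaces, and they are ideals. The following result divides the Hilbert function of $A$ into a part which we can specialize directly and a part to which induction applies.

\begin{Thm}\label{step}
With this notation:
\begin{enumerate}
\item For general $k$, we have $\dim(I_k)_\alpha\ge\dim I_\alpha$ for all $\alpha$.
\item There is a finite-dimensional algebra $A'\preceq A$ such that the kernel of $R(A)\to R(A')$ is $I$.
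\end{enumerate}
\end{Thm}

Part (2) requires two elementary lemmas. The first is a form of the Nullstellensatz with nilpotents of Eisenbud and Hochster \cite{EH}.

\begin{Lem}\label{null}
Let $Q$ be a finitely generated module over a finitely generated commutative $\CC$-algebra $C$. Then there is a family of ideals $\mathfrak a\subset C$, of bounded finite codimension, such that $\bigcap\mathfrak aQ=0$.
\end{Lem}

\begin{proof}
By primary decomposition, $Q$ embeds in a finite direct sum of quotients each having one associated prime. It suffices to treat each of these. So assume $Q$ has one associated prime, and replace $C$ by $C/\operatorname{Ann}Q$, so that this prime is the nilradical. Let $C_0\subset C$ be a Noether normalization. Then $Q$ is torsion-free over $C_0$, and so it embeds in a free $C_0$-module. The ideals $\mathfrak nC$, for $\mathfrak n$ maximal in $C_0$, have the required properties.
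\end{proof}

\begin{Lem}\label{finitelymany}
Let $\{D_i\}$ be a family of complex algebras of dimension at most $e$. Then $\bigcap_i\Id(D_i)$ is the intersection of finitely many of the $\Id(D_i)$.
\end{Lem}

\begin{proof}
There are finitely many semisimple algebras of dimension at most $e$, so we may assume that all the $D_i$ have the same semisimple part $S$. Freely adjoin non-commuting variables $y_1,\dots,y_e$ to $S$, and divide by the $(e+1)$-st power of the ideal they generate. The resulting algebra $\Phi$ is finite-dimensional, and each $D_i$ is a quotient $\Phi/N_i$. The intersection $N$ of all the $N_i$ is the intersection of finitely many of them. So $\Phi/N$ embeds in the product of the corresponding $D_i$, and it maps onto every $D_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
Let $Z=\CC^r$ act on $A$ componentwise, and let $\tau=(\tau_{A_1},\dots,\tau_{A_r}):A\to Z$. For every $f\in\cK$ we have
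\begin{equation}\label{absorb}
\sum_{i=1}^t f(z_1,\dots,az_i,\dots,z_t,\dots)=\tau(a)\,f(z_1,\dots,z_t,\dots)
\end{equation}
on $A$. Indeed, on the factors with parameter $(t,s)$ this is Lemma \ref{alternating}(3), and on the others both sides vanish by Lemma \ref{alternating}(1). These equations are multilinear and each $f$ has integer coefficients. So as soon as $A$ and $\tau$ are defined over $\Lambda$, all of them hold on $A_k\otimes P_k$ for every $\Lambda\to k$. Consequently
\begin{equation}\label{closed}
\tau(w)\,I_k\subset I_k\qquad\text{for all }w\in R(A_k).
\end{equation}

Let $C\subset Z\otimes P$ be the $\CC$-algebra generated by $1$ and the $\tau(w)$ for $w\in R(A)$. It is stable, and $I$ is a $C$-module by the case $k=\CC$ of (\ref{closed}). Write $R(d)$ for the algebra generated by $\xi_1,\dots,\xi_d$, and put
$$B=C(d)\cdot R(d)\ \subset\ A\otimes P(d).$$
This is an algebra over $C(d)$ which contains $R(d)$, and $I(d)$ is an ideal and a $C(d)$-submodule of it.

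\smallskip\noindent
{\bf Claim:} The algebra $C(d)$ is finitely generated, and $B$ is a finitely generated $C(d)$-module.

\smallskip
Let $\rho:A\to\Mat_t(Z)$ be given on $A_l$ by left multiplication on its semisimple quotient, padded with zeros to size $t$. Then $\tau=\operatorname{tr}\rho$, and the kernel of $\rho$ is the radical $J$ of $A$. The algebra $C(d)$ is generated by the traces of words in the matrices $\rho(\xi_1),\dots,\rho(\xi_d)$. It is thus a quotient of the algebra generated by the traces of words in $d$ generic $t\times t$ matrices, and that algebra is finitely generated \cite{Pr76}. (If $t=0$, then $C=\CC$.)

For $w\in R(d)$, the characteristic polynomial $\chi$ of $\rho(w)$ has coefficients in $C(d)$, by Newton's formulas. By the Cayley--Hamilton theorem, $w\chi(w)$ lies in the nilpotent ideal $J\otimes P$. So $w$ is integral over $C(d)$. Shirshov's height theorem says that a finitely generated algebra with a polynomial identity, such as $R(d)$, is spanned by products of a bounded number of powers of elements from a fixed finite set; see \cite{AGPR}. Integrality bounds the exponents needed over $C(d)$, and the claim follows.

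\smallskip
To prove (1), note that $I(d)\subset B$ is a finitely generated $C(d)$-module. So Proposition \ref{uniform} applies with $W=A$ and $M=I$. Each $\phi_i$ is a polynomial in elements $\tau(w)$ with $w$ a word, and each $\psi_j$ is a linear combination of values of polynomials of $\cK$ on words. Put the coefficients of these expressions into $\Lambda$. Then the specializations of the $\psi_j$ lie in $I_k$. Every translate of a specialized $\phi_i$ is a polynomial in elements $\tau(w)$ with $w\in R(A_k)$, so it preserves $I_k$ by (\ref{closed}). Taking $N=I_k$ gives (1).

\smallskip
To prove (2), let $\bar B=B/I(d)$. It satisfies the identities of $A$. It also satisfies those in $\cK$, since by multilinearity their values on $B$ lie in $C(d)\,I(d)=I(d)$. By Lemma \ref{null} and the claim, $\bar B$ embeds in a product of quotient algebras $\bar B/\mathfrak a\bar B$ of bounded dimension. By Lemma \ref{finitelymany}, some finite product $A'$ of these quotients has $\Id(A')=\Id(\bar B)$.

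Let $I'$ be the kernel of $R(A)\to R(A')$. It is stable and contains $I$. An element of $I'(d)$ has the form $g(\xi_1,\dots,\xi_d)$ with $g\in\Id(\bar B)$, so it vanishes in $\bar B$ and lies in $I(d)$. Thus $I'(d)=I(d)$, and (\ref{character}) gives $I'=I$.

It remains to check that each factor $D=\bar B/\mathfrak a\bar B$ of $A'$ satisfies $D\preceq A$. Choose finitely many generators $c_i$ of the algebra $C(d)$, and finitely many generators $b_j$ of the $C(d)$-module $B$. For a ring $\Lambda$ over which $A$ and these elements are defined, put
$$B_\Lambda=\sum_j\Lambda[c_1,c_2,\dots]\,b_j\ \subset\ A_\Lambda\otimes P_\Lambda(d).$$
Fix a basis of $D$, and let $D_\Lambda$ be its $\Lambda$-span. By adjoining finitely many constants to $\Lambda$ we arrange that:
\begin{itemize}
\item all products $b_jb_{j'}$ lie in $B_\Lambda$, so that $B_\Lambda$ is a subalgebra;
\item $D_\Lambda$ is a subalgebra, is preserved by the $c_i$, and contains the images of the $b_j$;
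\item each basis element of $D$ is the image of an element of $B_\Lambda$.
\end{itemize}
Then $B_\Lambda\to D_\Lambda$ is a surjection of algebras. By Lemma \ref{HR}, with $S=Z_\Lambda\otimes P_\Lambda(d)$, we may localize $\Lambda$ so that $B_\Lambda\otimes k$ injects into $A_k\otimes P_k(d)$ for every $k$. So $D_k$ is a quotient of a subalgebra of $A_k\otimes P_k(d)$, and it satisfies all the identities of $A_k$.
\end{proof}

\medskip
We now have everything needed for Theorem \ref{main2}, and with it Theorems \ref{procesi} and \ref{main} and Corollary \ref{numerical}.

\begin{proof}[Proof of Theorem \ref{main2}]
The zero algebra needs no argument. By Proposition \ref{decompose} and Lemma \ref{replace}, we may assume that $A$ is a product of fundamental algebras. We use induction on the largest parameter $(t,s)$ of a factor; the lexicographic order is a well-ordering.

Take $A'$ as in Theorem \ref{step}(2). By Proposition \ref{decompose} and the transitivity of $\preceq$, we may assume that $A'$ is also a product of fundamental algebras, possibly empty. Since $\cK\subset\Id(A')$, each of its factors has parameter less than $(t,s)$, by Lemma \ref{alternating}(2). By induction, $h_{A'_k}=h_{A'}$ for general $k$.

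Because $A'\preceq A$, for general $k$ there is a graded surjection $R(A_k)\to R(A'_k)$. The polynomials in $\cK$ are multilinear identities of $A'$ with integer coefficients, so they are identities of every $A'_k$. Hence the surjection kills $I_k$. Using both parts of Theorem \ref{step}, we conclude that for general $k$ and all $\alpha$,
$$h_{A_k}(\alpha)\ \ge\ \dim(I_k)_\alpha+h_{A'_k}(\alpha)\ \ge\ \dim I_\alpha+h_{A'}(\alpha)\ =\ h_A(\alpha).$$
The opposite inequality always holds, so $h_{A_k}=h_A$.
\end{proof}

\begin{Rmk}
The argument gives no useful estimate for $p_0(n)$, since the auxiliary algebras may grow at each step of the induction. It shows that the set of exceptional primes for a given $n$ is finite, but it does not say which primes belong to it.
\end{Rmk}

\end{document}
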